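\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\opt}{\mathsf{opt}}
\newcommand{\val}{\mathsf{val}}
\newcommand{\ME}{\textsc{ME2C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}

\title{Approximating Maximum Edge 2-Coloring within 1.5\\ by Partitioning a Barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Maximum edge $2$-coloring (\ME) asks to color the edges of a graph with as many colors as possible so that at most two colors meet at each vertex.
The best known approximation ratio is $2$ for general graphs and $1.625$ for graphs with a perfect matching, and the Unique Games Conjecture rules out every ratio below $1.5$.
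We close this gap with a deterministic polynomial-time $1.5$-approximation algorithm for all graphs.
If $q\ge 3$ colors may meet at a vertex, we improve the best known ratio to $1+1/(q-1)$.
\end{abstract}

\section{Introduction}

An \emph{edge $q$-coloring} of a simple graph $G$ assigns a color to every edge so that the edges at any one vertex carry at most $q$ different colors.
In the maximum edge $q$-coloring problem we look for such a coloring with the largest number of colors.
Our main subject is the case $q=2$, which is denoted by \ME.

The optimum is the largest number of colors that can be placed on $E(G)$ without creating a star with $q+1$ differently colored edges.
It is thus an anti-Ramsey number in the sense of Erd\H{o}s, Simonovits and S\'os~\cite{ESS}.
The algorithmic interest comes from wireless mesh networks~\cite{RC}, where the colors are channels and each node has $q$ network cards.

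\subsection{Previous Work}

Feng, Zhang and Wang~\cite{FZW} obtained a $2$-approximation for \ME\ by giving a separate color to each edge of a maximum matching and to each component formed by the other edges.
For $q\ge3$ they obtained the ratio $1+\frac{4q-2}{3q^2-5q+2}$.
Adamaszek and Popa~\cite{AP} proved that, under the Unique Games Conjecture, no ratio $1+1/q-\varepsilon$ with $\varepsilon>0$ can be achieved in polynomial time unless $\mathsf{P}=\mathsf{NP}$.
A proof of the conjecture has recently been announced~\cite{UGT}; none of our proofs depends on it.

Later improvements need assumptions on the input.
For graphs with a perfect matching, the matching algorithm has ratio $5/3$~\cite{AP}, and $8/5$ if there are also no triangles~\cite{CLS}.
Chandran et al.~\cite{CHJ} gave bounds that improve with the minimum degree.
Dvo\v{r}\'ak and Lahiri~\cite{DL} found a PTAS for graphs excluding a fixed minor, and raised the problem of reaching any constant below $2$ in general graphs.

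Closest to this paper is the work of M\"omke, Popa, Roshany-Tabrizi, Ruderer and Vincze~\cite{MPRRV}.
They normalize the graph before running the matching algorithm.
This yields the ratio $1.625$ for graphs with a perfect matching and $1.5$ for subcubic and for claw-free graphs.
They also point out that their algorithm does not beat $2$ in general.

\subsection{Our results}

We show that the ratio $1.5$ can be reached without any assumption on the graph.

\begin{theorem}\label{thm:main}
\ME\ has a deterministic polynomial-time $1.5$-approximation algorithm.
\end{theorem}

By~\cite{AP}, this ratio is optimal for general graphs under the Unique Games Conjecture.
In particular, Theorem~\ref{thm:main} also improves the ratio $1.625$ for graphs with a perfect matching.

The idea is as follows.
We start with two of the modifications of~\cite{MPRRV} and call the resulting graph \emph{normalized}.
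Next we compute a vertex set $A$ that certifies the matching number $\nu(G)$.
The matching algorithm essentially gives each vertex of $A$ one color of its own and one color shared by everybody.
We choose both colors more flexibly, using two nested partitions: a vertex of $A$ receives one color from its class in a fine partition $P$ and one from its class in a coarse partition $Q$.
We identify conditions under which this extends to a coloring of the whole graph, call such pairs $(P,Q)$ \emph{admissible}, and define a value $\val(P,Q)$ that bounds the number of colors from below.
Our main lemma says that admissible pairs also bound the optimum $\opt(G)$ from above.

\begin{lemma}\label{lem:main}
Every connected normalized graph $G$ with at least three vertices has an admissible pair $(P,Q)$ with
$2\opt(G)\le 2\nu(G)+\val(P,Q)$.
\end{lemma}

There is always an admissible pair of value $\nu(G)+1$, so the best pair has value more than $\frac23\opt(G)$.
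The last ingredient is that the best pair can be found \emph{exactly}, because it is described by a half-integral linear program.
This is a relative of the half-integrality of vertex cover~\cite{NT}.
Pairs of nested flats occur in the same way as dual solutions in Vande Vate's fractional matroid matching~\cite{VV,CLV}, and our uncrossing argument is modeled on that theory; see also~\cite{GP}.
We give a direct proof for partitions.

For larger $q$, a short argument improves the ratio of~\cite{FZW} for every $q\ge 3$, for example from $12/7$ to $3/2$ when $q=3$.

\begin{theorem}\label{thm:q}
For $q\ge3$, maximum edge $q$-coloring has a polynomial-time $\bigl(1+\frac1{q-1}\bigr)$-approximation algorithm.
\end{theorem}

Unlike Theorem~\ref{thm:main}, this does not match the lower bound $1+1/q$, and we leave the remaining gap open.

Section~\ref{sec:alg} describes the algorithm, and Section~\ref{sec:upper} proves Lemma~\ref{lem:main}.
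In Section~\ref{sec:general} we compute the best admissible pair and deduce Theorem~\ref{thm:main}.
Section~\ref{sec:q} contains the proof of Theorem~\ref{thm:q}.

\section{The Algorithm}\label{sec:alg}

Until Section~\ref{sec:q}, a \emph{coloring} is an edge $2$-coloring.
We write $|\chi|$ for the number of colors of a coloring $\chi$.
A vertex \emph{sees} the colors of its incident edges.
A \emph{leaf} is a vertex of degree one, and degrees refer to $G$ unless stated otherwise.

A \emph{cactus} is a graph that is built from a triangle by repeatedly attaching a triangle, with two new vertices, at a vertex that so far lies in only one triangle.
A cactus with $j$ triangles has $j-1$ \emph{inner} vertices, which lie in two triangles, and $j+2$ \emph{outer} vertices, which lie in one.
Each of its edges lies on just one cycle.
A cactus contained in $G$, not necessarily induced, is \emph{simple} if its inner vertices have degree $4$ and its outer vertices have degree $3$ in $G$.

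The next two modifications are taken from~\cite{MPRRV}.

\paragraph{Modification 1: Split vertices of degree two.}
Replace a vertex of degree two by two leaves, one for each of its edges.

\paragraph{Modification 2: Delete simple cacti.}
Delete all edges of a simple cactus.

\paragraph{Normalized graphs.}
A graph is \emph{normalized} if it contains neither a vertex of degree two nor a simple cactus.
Both modifications are shown in~\cite{MPRRV} to lose nothing.
We only need the following weaker statement, which has a short proof.

\begin{lemma}\label{lem:normalize}
Given $G$, one can compute in polynomial time a normalized graph $G'$ and an integer $s\ge0$ such that $\opt(G)\le\opt(G')+\frac32s$, and such that every coloring $\chi'$ of $G'$ can be turned in polynomial time into a coloring of $G$ with $|\chi'|+s$ colors.
\end{lemma}

\begin{proof}
We apply the modifications as long as possible, and let $s$ be the total number of triangles in the deleted cacti.
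Modification~2 reduces the number of edges.
Modification~1 preserves it and reduces the number of vertices of degree two.
So there are polynomially many steps.
Simple cacti can be found by growing them from each triangle, since the two remaining edges at a vertex of degree four determine the next triangle.

Modification~1 does not change the set of colorings.
Consider the deletion of a simple cactus $C$ with $j$ triangles.
Any coloring of $G-E(C)$ extends to $G$ by giving each triangle a new color.
Conversely, restrict a coloring of $G$ to $G-E(C)$, and call the colors that disappear \emph{lost}.
An inner vertex of $C$ sees at most two lost colors.
An outer vertex sees at most one, since it has an edge outside $C$.
Every lost color is seen by at least two vertices of $C$, so at most $(2(j-1)+(j+2))/2=\frac32j$ colors are lost.
\end{proof}

Components can be colored independently, and those with at most two vertices are trivial.
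In the rest of this section and in Section~\ref{sec:upper}, $G$ is therefore connected, normalized and has at least three vertices.

\paragraph{The barrier.}
A graph is \emph{factor-critical} if deleting any one vertex leaves a graph with a perfect matching.
Such a graph has odd order, and it has minimum degree at least two unless it is a single vertex.

We use the Tutte--Berge formula in the following form~\cite{LP}.
Let $\operatorname{def}(H)=|V(H)|-2\nu(H)$.
For every $S\subseteq V(H)$, the graph $H-S$ has at most $|S|+\operatorname{def}(H)$ odd components.
A set attaining equality, called a \emph{barrier}, exists and can be found in polynomial time.
Every maximum matching matches the vertices of a barrier $S$ into distinct components of $H-S$.

\begin{lemma}\label{lem:barrier}
One can compute in polynomial time a set $A\subseteq V(G)$ and a matching $M$ such that $A$ contains no leaf, all components of $G-A$ are factor-critical, and $M$ matches the vertices of $A$ into distinct components of $G-A$.
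\end{lemma}

\begin{proof}
Let $L$ be the set of leaves and $A_0$ the set of their neighbors.
These sets are disjoint, since $G$ is connected and has at least three vertices.
Compute a barrier $S$ of $H=G-L-A_0$.

Suppose a component $K$ of $H-S$ is not factor-critical.
Choose $v$ such that $K-v$ has no perfect matching, and add $v$ and a barrier $S'$ of $K-v$ to $S$.
We have $\operatorname{def}(K-v)\ge1$ if $K$ is even and $\operatorname{def}(K-v)\ge2$ if $K$ is odd.
So the number of odd components grows by at least $|S'|+1$, and $S$ remains a barrier.
Repeat this until all components are factor-critical.

Now let $A=A_0\cup S$.
Match $S$ as in a maximum matching of $H$, and match each vertex of $A_0$ to an adjacent leaf.
\end{proof}

We fix $A$ and $M$.
Let $B$ be the set of isolated vertices of $G-A$, and let $\cK$ be the family of vertex sets of its other components.
We write $N_A(v)$ for the set of neighbors of $v$ in $A$, and put
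\[
\mu=\sum_{K\in\cK}\frac{|K|-1}{2}.
\]
No matching has more than $|A|+\mu$ edges, and $M$ extends to a matching of this size.
Hence $\nu(G)=|A|+\mu$.

\paragraph{Hanging cacti.}
Some cacti are not simple only because they have too many edges to $A$.
They need special treatment.

\begin{definition}\label{def:hanging}
Let $K\in\cK$. A cactus $C\subseteq G[K]$ is \emph{hanging} if
\begin{enumerate}[\rm({H}1)]
\item its inner vertices have degree $4$;
\item each outer vertex has degree $3$ or has exactly two neighbors in $K$;
\item each edge of $C$ whose ends both have degree $3$ lies in only one triangle of $G[K]$.
\end{enumerate}
The outer vertices with exactly two neighbors in $K$ are the \emph{tips} of $C$.
\end{definition}

As $G$ is normalized, every hanging cactus has a tip, and every tip has a neighbor in $A$.

\begin{lemma}\label{lem:disjoint}
The hanging cacti are pairwise vertex-disjoint and can be listed in polynomial time.
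\end{lemma}

\begin{proof}
A vertex of a hanging cactus in $G[K]$ is inner if and only if it has four neighbors in $K$, and then either of its two triangles determines the other.
So each triangle belongs to at most one hanging cactus, which can be found by growing it.

Suppose distinct hanging cacti $C,C'\subseteq G[K]$ share a vertex.
Each contains more than half of the edges of $G[K]$ at that vertex, so they share an edge $uv$.
Let $uvw$ and $uvw'$ be the triangles of $C$ and $C'$ on this edge; then $w\ne w'$.
Both $u$ and $v$ have at least three neighbors in $K$, and by (H3) we may assume that $u$ has degree at least four.
Thus $u$ is inner in both cacti.
If $x$ is its fourth neighbor, then $uw'x$ is a triangle of $C$ and $uwx$ is a triangle of $C'$.

The edges $vw'$ and $wx$ of $G[K]$ do not belong to $C$, since they would put $uv$ or $uw$ on a second cycle.
Hence $v,w,w',x$ are outer vertices of $C$ and are not tips.
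So $C$ consists of two triangles and has no tip, a contradiction.
\end{proof}

If $G[K]$ is itself a hanging cactus, we fix one of its tips and call it the \emph{root} of $K$.
All tips of hanging cacti other than roots are called \emph{ports}.
Every hanging cactus has a port, because in the case $C=G[K]$ all outer vertices are tips and there are at least three of them.

\paragraph{Admissible pairs.}
In the next definition, each $K\in\cK$ is a single element of the set $A\cup\cK$.
We write $|P|$ for the number of classes of a partition $P$.

\begin{definition}\label{def:admissible}
Let $P$ be a partition of $A$ and $Q$ a partition of $A\cup\cK$ such that every class of $P$ is contained in a class of $Q$.
A hanging cactus is \emph{closed} if, for each of its tips $v$, the set $N_A(v)$ lies in one class of $P$.
The pair $(P,Q)$ is \emph{admissible} if
\begin{enumerate}[\rm({A}1)]
\item adjacent vertices of $A$ lie in the same class of $Q$;
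\item for each $b\in B$, the set $N_A(b)$ meets at most two classes of $P$ or only one class of $Q$;
\item if $v\in K\in\cK$ is not a port of a closed cactus, then $N_A(v)\cup\{K\}$ lies in one class of $Q$.
\end{enumerate}
Its \emph{value} is $\val(P,Q)=|P|+|Q|+\mu$.
\end{definition}

The pair in which $P$ consists of singletons and $Q$ has one class is admissible and has value $\nu(G)+1$.
Algorithm~\ref{alg:main} computes a best pair and turns it into a coloring.

\begin{algorithm}[ht]
\caption{Coloring a connected normalized graph with at least three vertices.}\label{alg:main}
\begin{algorithmic}[1]
\State Compute $A$, $M$ and the hanging cacti.
\State Compute an admissible pair $(P,Q)$ of maximum value (Lemma~\ref{lem:bestpair}).
\State Reserve $|P|+|Q|$ distinct colors, one for each class of $P$ and one for each class of $Q$. Let $c(w)$ be the color of the class of $Q$ that contains $w\in A\cup\cK$.
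\State For each $X\in P$, choose $a_X\in X$ and let $f_X$ be its partner in $M$. Give the color of $X$ to all edges between $X$ and $f_X$.
\State Give the color $c(a)$ to each remaining edge with an end $a\in A$.\label{step:rest}
\For{$K\in\cK$}
\State If $K$ contains a vertex $f_X$ outside the closed cacti, let $r_K=f_X$. Otherwise let $r_K$ be an end of an edge of $G[K]$ that is in no hanging cactus, or any vertex of $K$ if there is no such edge.\label{step:root}
\State Compute a perfect matching $M_K$ of $G[K]-r_K$.
\State Give a new color to each triangle of a closed cactus in $G[K]$, and then a new color to each uncolored edge of $M_K$. Give the color $c(K)$ to the remaining edges of $G[K]$.\label{step:new}
\EndFor
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:realize}
Algorithm~\ref{alg:main} returns a coloring with at least $\val(P,Q)$ colors.
\end{lemma}

\begin{proof}
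Step~\ref{step:rest} is well defined by (A1), and Step~\ref{step:new} by Lemma~\ref{lem:disjoint}.
The vertices $f_X$ lie in distinct components of $G-A$.
Note also that all edges between a fixed vertex outside $A$ and a fixed class of $P$ receive the same color.

\emph{Feasibility.}
A vertex $a\in X\in P$ sees only $c(a)$ and the color of $X$.
Let $b\in B$.
If $N_A(b)$ meets at most two classes of $P$, then $b$ sees at most two colors.
Otherwise, by (A2), it sees only the color of one class of $Q$ and, if $b=f_X$, the color of $X$.

Now let $v\in K\in\cK$.
Suppose first that $v$ lies in a closed cactus.
If it is inner, it sees the colors of its two triangles.
If it is outer, it sees the color of its triangle, and its other edges have a common color: there is just one such edge, or they all lead to one class of $P$.
Suppose next that $v$ lies in no closed cactus.
By (A3), $c(a)=c(K)$ for all $a\in N_A(v)$.
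Besides $c(K)$, the vertex $v$ can see only the color of its edge in $M_K$ and, if $v=f_X$, the color of $X$.
But if $v=f_X$, then $v=r_K$ is not covered by $M_K$.

\emph{Number of colors.}
A triangle contains at most one edge of $M_K$.
So Step~\ref{step:new} introduces at least $|M_K|=(|K|-1)/2$ new colors, and at least $\mu$ in total.
The color of $X\in P$ appears on $a_Xf_X$.
It remains to show that the color of each $Y\in Q$ is used.

If $Y$ meets $A$, it contains a class $X\in P$.
Since $a_X$ is not a leaf, it has an edge other than $a_Xf_X$, and that edge has the color of $Y$.

If $Y$ does not meet $A$, take $K\in Y$.
By (A3), every vertex of $K$ with a neighbor in $A$ is a port of a closed cactus.
Thus $K$ contains no vertex $f_X$ outside the closed cacti.
Moreover $K$ has no root, so $G[K]$ is not a hanging cactus.
As $G[K]$ is connected and the hanging cacti are vertex-disjoint, some edge of $G[K]$ is in none of them.
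Step~\ref{step:root} makes $r_K$ an end of such an edge.
This edge is not in $M_K$ and receives the color $c(K)$.
\end{proof}

\section{An upper bound on the optimal solution}\label{sec:upper}

Fix an optimal coloring $\chi$ of $G$.
The edges of each color form a connected subgraph, since otherwise we could give the components different colors.
We identify a color with this subgraph.

\subsection{Counting the colors of a component}

Let $K\in\cK$.
A color is \emph{internal} to $K$ if it is contained in $G[K]$, and we let $i(K)$ be the number of such colors.
The other colors seen by vertices of $K$ are its \emph{boundary} colors.
By connectivity, each of them appears on an edge between $K$ and $A$.
The next lemma shows that $K$ cannot have many colors of both kinds, except at the ports of certain cacti.

\begin{lemma}\label{lem:component}
For each $K\in\cK$ there is a family of hanging cacti in $G[K]$, called \emph{bad}, with the following properties.
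\begin{enumerate}[\rm(i)]
\item For each tip $v$ of a bad cactus, all edges between $v$ and $A$ have the same color.
\item Let $t(K)$ be the number of colors on the edges between $A$ and those vertices of $K$ that are not ports of bad cacti. Then
\[
2i(K)+t(K)-1\le 3\cdot\frac{|K|-1}{2}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We give three tokens to each vertex of $K$ and try to pay four tokens to each internal color and two to each boundary color.
First, each vertex pays one token to each color it sees.
It has at least one token left, and we call one such token its \emph{reserve}.
The colors that are not yet paid in full are of four types:
\begin{itemize}
\item boundary colors seen by just one vertex of $K$, called \emph{stubs}, which lack one token;
\item internal single edges, which lack two tokens;
\item internal paths with two edges, which lack one token;
\item internal triangles, which lack one token.
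\end{itemize}

\textbf{Stubs, edges and paths.}
A stub claims the reserve of its vertex in $K$.
A single edge claims the reserves of both its ends.
A path claims half of the reserve of each of its two ends.

No vertex $v$ is claimed by two colors.
Indeed, these would be all the colors seen by $v$.
A stub has no edge in $G[K]$, and any other claiming color has exactly one edge at $v$.
If one of the two colors were a stub, $v$ would have at most one neighbor in $K$, although $G[K]$ is factor-critical.
Otherwise $v$ would have degree two, although $G$ is normalized.
So all claims can be met.

\textbf{Triangles.}
Let $C$ be a connected component of the union of the internal colors that are triangles, and let $j$ be the number of these colors in $C$.
Together they lack $j$ tokens.
A vertex lies in at most two of the triangles; call it \emph{shared} if it lies in two.
A shared vertex sees no further color, so it has degree four and its reserve is unclaimed.

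Order the triangles so that each one after the first meets an earlier one.
This shows that there are at least $j-1$ shared vertices, with equality only if $C$ is a cactus whose inner vertices are the shared ones.
Thus the reserves of the shared vertices pay for $C$, unless $C$ is a cactus, which then still lacks one token.
We take this token from the unclaimed parts of the reserves of its outer vertices if possible.
If this is not possible, we call $C$ \emph{bad}.

\textbf{Bad cacti are hanging.}
Let $C$ be bad.
Then every outer vertex of $C$ is claimed by some color, and at most one of them is claimed by a path.
We have already seen that (H1) holds.
An outer vertex sees just the color of its triangle and the color that claims it.
If the latter is a stub, the vertex has exactly two neighbors in $K$, and all its edges to $A$ have the color of the stub.
Otherwise it has degree three and three neighbors in $K$.
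This proves (H2) and (i), and shows that every tip is claimed by a stub.

For (H3), suppose that the ends of an edge $uv$ of $C$ have degree three and that $uv$ lies in a second triangle $uvw$ of $G[K]$.
Then $u$ and $v$ are outer, and they are claimed by the colors of $uw$ and $vw$, respectively.
Neither color is a stub, so one is a single edge and the other has at most two edges.
The two colors are therefore distinct, and $w$ sees no other.
Hence $w$ has degree at most three, and so exactly three.
But then $uvw$ is a simple cactus, a contradiction.

\textbf{Paying for bad cacti.}
Every bad cactus, being hanging, has a port.
The stub at this port is seen by no other vertex of $K$, so it is not counted in $t(K)$.
We hand its tokens to the cactus.
Now all internal colors and all colors counted in $t(K)$ are paid in full, whence $4i(K)+2t(K)\le 3|K|$.
Since $|K|$ is odd, even $4i(K)+2t(K)\le3|K|-1$ holds, and this is~(ii).
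\end{proof}

\subsection{The proof of Lemma~\ref{lem:main}}

Call two vertices of $A$ \emph{linked} if they see a common color, and let $P$ be the partition of $A$ into the connected components of this relation.
A class $X\in P$ can be ordered so that each vertex after the first is linked to an earlier one.
Hence its vertices see at most $|X|+1$ colors together.
A color that is not seen in $A$ is internal to some $K\in\cK$.
Therefore
\begin{equation}\label{eq:opt}
\opt(G)\le |A|+|P|+\sum_{K\in\cK}i(K).
\end{equation}

To define $Q$, start with the classes of $P$ and the singletons $\{K\}$ for $K\in\cK$.
For each $K$ in turn, merge the class of $K$ with all classes that meet $N_A(v)$ for some $v\in K$ that is not a port of a bad cactus.
All vertices of $A$ that see a given color lie in one class of $P$.
So the step for $K$ reduces the number of classes by at most $t(K)$, and
\begin{equation}\label{eq:Q}
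|Q|\ge |P|-\sum_{K\in\cK}\bigl(t(K)-1\bigr).
\end{equation}

The pair $(P,Q)$ is admissible.
Adjacent vertices of $A$ are linked, which gives (A1).
A vertex $b\in B$ sees at most two colors, so $N_A(b)$ meets at most two classes of $P$, which gives (A2).
Bad cacti are closed by Lemma~\ref{lem:component}(i), so (A3) holds by construction.

Finally, \eqref{eq:opt}, \eqref{eq:Q} and Lemma~\ref{lem:component}(ii) yield
\begin{align*}
2\opt(G)&\le 2|A|+|P|+|Q|+\sum_{K\in\cK}\bigl(2i(K)+t(K)-1\bigr)\\
&\le 2|A|+|P|+|Q|+3\mu \;=\;2\nu(G)+\val(P,Q).\tag*{\qed}
\end{align*}

\section{$1.5$-approximation for General Graphs}\label{sec:general}

It remains to compute an admissible pair of maximum value.
We do this in a slightly more abstract setting.

\subsection{Optimizing over nested partitions}

Let $\Omega$ be a finite set.
For a partition $R$ of $\Omega$ and a nonempty $S\subseteq\Omega$, let $d_R(S)$ be one less than the number of classes of $R$ that meet $S$.
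For a list $\cS$ of such sets, put $d_R(\cS)=\sum_{S\in\cS}d_R(S)$.

A \emph{nested pair} consists of partitions $P,Q$ of $\Omega$ such that $P$ refines $Q$.
It \emph{satisfies} the constraint $(\cS;\beta)$ if
\[
d_P(\cS)+d_Q(\cS)\le\beta .
\]
We allow the following constraints:
\begin{itemize}
\item $\cS$ consists of one set of size two, and $\beta\in\{0,1\}$;
\item $\cS$ consists of one set of size three or of two sets of size two, and $\beta=2$.
\end{itemize}
Thus $(\{u,v\};0)$ says that $u$ and $v$ are in the same class of $P$, and $(\{u,v\};1)$ says that they are in the same class of $Q$.
The pair $P=Q=\{\Omega\}$ satisfies every constraint.

\begin{lemma}\label{lem:lp}
Given $\Omega$ and a set of allowed constraints, a nested pair that satisfies them and maximizes $|P|+|Q|$ can be found in polynomial time.
\end{lemma}

\begin{proof}
Consider the following program with variables $x_{uw}$ for $u,w\in\Omega$:
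\begin{align*}
\text{maximize}\quad&\sum_{u}x_{uu}\\
\text{subject to}\quad&0\le x_{uw}\le x_{uu}&&\text{for all }u,w,\\
&\sum_u x_{uw}=1&&\text{for all }w,\\
&\sum_{S\in\cS}\Bigl(\sum_u\max_{w\in S}x_{uw}-1\Bigr)\le\frac\beta2&&\text{for all constraints }(\cS;\beta).
\end{align*}
With an auxiliary variable for each maximum, this is a linear program of polynomial size.
Let $z$ be its optimum.
We claim that the largest possible value of $|P|+|Q|$ is exactly $2z$.

Given a partition $R$, choose a representative in each class.
Let $x^R_{uw}$ be $1$ if $u$ represents the class of $w$, and $0$ otherwise.
If $(P,Q)$ satisfies the constraints, then $(x^P+x^Q)/2$ is feasible by convexity of the maximum.
Hence $|P|+|Q|\le2z$.

Conversely, take a rational optimal solution $x$ and a positive integer $D$ such that $2Dx$ is integral.
Consider the multiset $\mathcal F$ of the nonempty sets
\[
\{w\in\Omega: 2Dx_{uw}\ge h\},\qquad u\in\Omega,\quad h=1,\dots,2Dx_{uu}.
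\]
It has $2Dz$ members and covers each element exactly $2D$ times.
A set $S$ meets exactly $2D\sum_u\max_{w\in S}x_{uw}$ of its members.

As long as two members intersect and neither contains the other, replace them by their union and their intersection.
This preserves the number of members and the coverage of each element, and it does not increase the number of members meeting any set $S$.
The sum of the squared sizes grows, so the process ends.
Now the distinct maximal members form a partition $R_1$ of $\Omega$.
Remove one copy of each and repeat.
This splits $\mathcal F$ into partitions $R_1,\dots,R_{2D}$, each refining the previous one.

Fix a constraint $(\cS;\beta)$ and put $d_k=d_{R_k}(\cS)$.
Then
\[
0\le d_1\le\dots\le d_{2D}\qquad\text{and}\qquad\sum_{k=1}^{2D}d_k\le D\beta .
\]
We show that $d_k+d_{2D+1-k}\le\beta$ for all $k\le D$.
This is clear if $\beta=0$.
If $\beta\in\{1,2\}$, then no term exceeds $\beta$, by the form of the allowed constraints.
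So a violation implies $d_k\ge1$ and $d_{2D+1-k}=\beta$.
Then the last $2D-k+1$ terms are positive and the last $k$ terms equal $\beta$.
The sum is thus at least $(2D-k+1)+k(\beta-1)$, which exceeds $D\beta$, a contradiction.

Hence each of the $D$ nested pairs $(R_{2D+1-k},R_k)$ satisfies all constraints.
Their total number of classes is $2Dz$, so one of them has at least $2z$ classes.
This proves the claim.

We can therefore compute the optimal value for any set of allowed constraints.
To find an optimal pair, go through all constraints $(\{u,v\};0)$ and $(\{u,v\};1)$, and add each one permanently if doing so leaves the optimal value unchanged.
An optimal pair for the final system is optimal for the original one.
It satisfies all added constraints and none of the rejected ones, so it can be read off from them.
\end{proof}

\begin{lemma}\label{lem:bestpair}
An admissible pair of maximum value can be found in polynomial time.
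\end{lemma}

\begin{proof}
We apply Lemma~\ref{lem:lp} to $\Omega=A\cup\cK$ with the following polynomially many constraints:
\begin{enumerate}[(a)]
\item $(\{a,a'\};1)$ for each edge $aa'$ of $G[A]$;
\item $(T;2)$ for each $b\in B$ and each set $T\subseteq N_A(b)$ of size three;
\item $(\{a,K\};1)$ for each $v\in K\in\cK$ that is not a port and each $a\in N_A(v)$;
\item $(\{a,a'\};1)$ for each port $v$ and all distinct $a,a'\in N_A(v)$;
\item $(\{a,K\},\{a',a''\};2)$ whenever $v$ is a port and $u$ is a tip of the same hanging cactus in $G[K]$, possibly with $u=v$, and $a\in N_A(v)$, and $a',a''\in N_A(u)$ are distinct.
\end{enumerate}

The constraints (a) express (A1).
A constraint in (b) fails exactly if $T$ meets three classes of $P$ and at least two classes of $Q$.
Such a set $T\subseteq N_A(b)$ exists exactly if (A2) fails at $b$.

The constraints (c) express (A3) for vertices that are not ports.
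The constraints (d) follow from (A3): if the cactus of $v$ is closed, then $N_A(v)$ even lies in one class of $P$.
Given (c) and (d), the vertices $a',a''$ in (e) lie in one class of $Q$.
So a constraint in (e) fails exactly if $P$ separates $a'$ from $a''$ and $Q$ separates $a$ from $K$.
Thus (e) says that $N_A(v)\cup\{K\}$ lies in one class of $Q$ for every port $v\in K$ of a cactus that is not closed.

Consequently, a nested pair satisfies (a)--(e) if and only if it becomes admissible when $P$ is restricted to $A$.
In an optimal nested pair, every $K\in\cK$ is therefore a singleton of $P$.
Removing these singletons gives an admissible pair of maximum value.
\end{proof}

\subsection{The proof of Theorem~\ref{thm:main}}

Given an arbitrary graph $G$, compute $G'$ and $s$ as in Lemma~\ref{lem:normalize}.
Color the components of $G'$ with disjoint sets of colors.
Those with at most two vertices are colored optimally.
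On every other component $H$ we run Algorithm~\ref{alg:main}, which takes polynomial time by Lemmas~\ref{lem:barrier}, \ref{lem:disjoint} and~\ref{lem:bestpair}.

Let $m$ be the number of colors it uses on $H$.
By Lemma~\ref{lem:realize}, $m$ is at least the value of every admissible pair.
Hence $m\ge\nu(H)+1$, and $m\ge2\opt(H)-2\nu(H)$ by Lemma~\ref{lem:main}.
Adding twice the first inequality to the second gives $3m\ge2\opt(H)+2$.

So we color $G'$ with at least $\frac23\opt(G')$ colors.
By Lemma~\ref{lem:normalize}, we obtain a coloring of $G$ with at least $\frac23\opt(G')+s\ge\frac23\opt(G)$ colors.\qed

\section{More than Two Colors per Vertex}\label{sec:q}

Let $q\ge3$ and $p=q-1$.
We first extend Modification~1 and split every vertex of degree between $2$ and $q$ into leaves.
This does not change the set of edge $q$-colorings.
Then, as in~\cite{FZW}, we compute a largest edge set $F$ with at most $p$ edges at each vertex.
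We give distinct colors to the edges of $F$ and one further color to all other edges.

By~\cite[Chapter~33]{Sch}, $F$ can be found in polynomial time, and there are disjoint vertex sets $U,W$ with
\begin{equation}\label{eq:minmax}
|F|=p|U|+|E(G[W])|+\sum_K\Bigl\lfloor\frac{p|K|+e(K,W)}2\Bigr\rfloor .
\end{equation}
Here $K$ ranges over the vertex sets of the components of $G-U-W$, and $e(K,W)$ is the number of edges between $K$ and $W$.

\begin{proof}[Proof of Theorem~\ref{thm:q}]
We show that no edge $q$-coloring has more than $\frac qp|F|$ colors.
At most $q|U|$ colors are seen in $U$, and at most $|E(G[W])|$ colors appear inside $W$.
Every other color is seen in some component $K$.
Fix $K$, put $k=|K|$ and $e=e(K,W)$, and let $m$ be the number of colors seen in $K$ but not in $U$.
By~\eqref{eq:minmax}, it suffices to prove
\begin{equation}\label{eq:K}
m\le\frac qp\Bigl\lfloor\frac{pk+e}2\Bigr\rfloor .
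\end{equation}

Let each vertex of $K$ pay $1/2$ to each color that occurs once at it, and $1/3$ to each color that occurs more often.
In addition, let each edge between $K$ and $W$ pay $1/2$ to its color.
A vertex is a leaf or has degree greater than $q$, so it pays at most $p/2+1/3$.

Each of the $m$ colors receives at least $1$.
To see this, consider its edges with an end in $K$.
If there is only one, the color receives $1/2$ twice.
The same holds if two of them lead to $W$.
If there are several and exactly one leads to $W$, it receives at least $1/2+2/3$.
If there are several and none leads to $W$, it is seen by at least three vertices of $K$.
Hence
\[
m\le\frac{pk+e}2+\frac k3 .
\]
This implies~\eqref{eq:K} if $pk+e$ is even.
If $pk+e$ is odd, the right-hand side of~\eqref{eq:K} equals $\frac{pk+e}2+\frac k2+\frac{e-q}{2p}$, so we are done provided that $pk/3+e\ge q$.

It remains to treat the case that $pk+e$ is odd and $pk/3+e<p+1$.
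As $p\ge2$, we have $k\le4$.
The case $k=4$ would force $e=0$, contrary to the parity.
For $k=1,2,3$ we get $e\le p$, $e\le p-1$ and $e=0$, respectively, and in each case $k(k-1)+e\le pk$.
Counting edges now gives $m\le\binom k2+e\le(pk+e)/2$.
Since $m$ is an integer, \eqref{eq:K} follows.
\end{proof}

\end{document}
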